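# A Short Proof that a P.C.F. Self-Similar Set Need Not Carry a Self-Similar Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Peirone showed that a P.C.F. self-similar set may carry no self-similar energy, whatever weights are given to its cells. His example is a ring of twenty cells. We prove this result with a row of six cells, on which the law of resistances in series forces each of two numbers to exceed the other. The same law also gives a short proof for the original ring.*

## 1. Introduction.

Analysis on a fractal usually starts from a self-similar energy. On the P.C.F. self-similar sets of Kigami [3], [5], finding one is a finite-dimensional problem. One needs positive weights $r_i$ on the cells and a Dirichlet form on the finite set of vertices that is an eigenvector of the renormalization operator $\Lambda_r$. Such a form is called a *G-eigenform*.

For fixed weights, existence was studied by Lindstrøm [6], Sabot [12] and Metz [7]. When the weights may be chosen freely, there are positive results in [1], [8], [9], and, for a weaker notion of self-similarity, in [10]. The general question was settled by Peirone [11]:

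*There is a P.C.F. self-similar set with no G-eigenform.*

His example has twenty vertices and twenty cells, arranged in a ring. His proof bounds a max-min of the weights from above using neighbouring vertices. It then bounds the same quantity from below using an extremal pair of opposite vertices and an optimized test function on the two arcs of the ring.

Theorem 3.1 below proves the result with six vertices and six cells, arranged in a row. Since the cells form no cycle, an eigenform gives exact linear equations for the effective resistances, and six of these equations are visibly incompatible. No extremal choice or numerical estimate is needed. Theorem 3.2 is Peirone's theorem for his own example, which we derive from the same series law. The two proofs are independent of each other.

The idea of playing near pairs of vertices against far pairs, and the gluing $\psi_i(P_j)=\psi_j(P_i)$ that creates a near pair, are due to Peirone [11]. He also remarks that resistances in series could be used, but avoids them because of some technical points. Here the classical formula (2.1) disposes of those points. The series law is classical too, and the additivity of resistance on trees underlies Kigami's work on dendrites [4]. What we add is the six-cell configuration, in which two near pairs obstruct each other. We know of no earlier example with fewer than twenty vertices.

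## 2. Definitions and Notation.

We work in the setting of [11], which goes back to [2]. A *fractal triple* consists of finite sets $V^{(0)}=\{P_1,\dots,P_N\}\subseteq V^{(1)}$, with $N\ge2$, and injective maps $\psi_1,\dots,\psi_k:V^{(0)}\to V^{(1)}$, with $k\ge N$. The *cells* $V_i=\psi_i(V^{(0)})$ must cover $V^{(1)}$, and:

a) $\psi_j(P_j)=P_j$ for $j=1,\dots,N$;

b) $P_j\notin V_i$ for $i\ne j$;

c) the graph on $V^{(1)}$ joining any two points of a common cell is connected.

A standard construction associates a P.C.F. self-similar set with each fractal triple ([5], Appendix A). As in [11], the absence of a self-similar energy on this set means the absence of a G-eigenform, which we now define.

A *form* on a finite set $X$ is a functional $F(v)=\sum c_{xy}(v(x)-v(y))^2$ on $\mathbb R^X$ with $c_{xy}\ge0$. It is *irreducible* if it vanishes only on the constants. Given an irreducible form $E$ on $V^{(0)}$ and weights $r_1,\dots,r_k>0$, put

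$$S(v)=\sum_{i=1}^k r_iE(v\circ\psi_i),\qquad \Lambda_r(E)(u)=\inf\{S(v):v\in\mathbb R^{V^{(1)}},\ v=u\text{ on }V^{(0)}\}.$$

We call $E$ a *G-eigenform* if $\Lambda_r(E)=\lambda E$ for some weights $r$ and some $\lambda>0$. After dividing the weights by $\lambda$, we may assume $\lambda=1$.

The *effective resistance* of an irreducible form $F$ between $x$ and $y$ is

$$R_F(x,y)=\sup_v\big\{2\big(v(y)-v(x)\big)-F(v)\big\}.\tag{2.1}$$

Over the multiples of a nonconstant $v$, the maximum of this expression is $(v(y)-v(x))^2/F(v)$. So for $x\neq y$ we recover the usual definition

$$1/R_F(x,y)=\min\{F(v):v(x)=0,\ v(y)=1\}.\tag{2.2}$$

This minimum is attained and positive, because $F$ is positive definite on the functions vanishing at $x$. Thus $R_F(x,y)=R_F(y,x)$ is positive and finite, and $R_{cF}=R_F/c$ for $c>0$. We write

$$R_{ij}=R_E(P_i,P_j),\qquad \rho_i=1/r_i .$$

In the formula (2.1) for $R_S(P_i,P_j)$, taking the supremum first over the values of $v$ outside $V^{(0)}$ replaces $S$ by $\Lambda_r(E)$. Hence

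$$\Lambda_r(E)=E\quad\Longrightarrow\quad R_{ij}=R_S(P_i,P_j).\tag{2.3}$$

Call $V_s,V_{s+1},\dots,V_t$ a *chain* if consecutive cells in this list share exactly one point, their *junction*, and nonconsecutive ones are disjoint. The *energy of the chain* is the irreducible form $F(v)=\sum_{m=s}^t r_mE(v\circ\psi_m)$ on the union of its cells.

**Lemma 2.1 (series law).** *Let $F$ be the energy of a chain $V_s,\dots,V_t$, and let $x\in V_i$, $y\in V_j$ with $s\le i<j\le t$. Going from $x$ to $y$ through the junctions, enter each cell $V_m$, $i\le m\le j$, at $\psi_m(P_{a_m})$ and leave it at $\psi_m(P_{b_m})$. In particular, $x=\psi_i(P_{a_i})$ and $y=\psi_j(P_{b_j})$. Then*

$$R_F(x,y)=\sum_{m=i}^j\rho_mR_{a_mb_m}.$$

*Proof.* Put $u_m=v\circ\psi_m$. Telescoping gives

$$2\big(v(y)-v(x)\big)-F(v)=\sum_{m=i}^j\Big[2\big(u_m(P_{b_m})-u_m(P_{a_m})\big)-r_mE(u_m)\Big]-\sum_{m<i\text{ or }m>j}r_mE(u_m).$$

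Adding a constant to $u_m$ changes no term on the right. By adding constants one cell after another, arbitrary functions $u_s,\dots,u_t$ can be made to agree at the junctions. So the terms can be maximized separately. By (2.1), the $m$-th bracket has supremum $\rho_mR_{a_mb_m}$, and each remaining term $-r_mE(u_m)$ has supremum $0$. ∎

## 3. The Examples.

Let $N=k=6$. Take six disjoint copies $\psi_1(V^{(0)}),\dots,\psi_6(V^{(0)})$ of $V^{(0)}$ and glue them into a chain by

$$\psi_1(P_6)=\psi_2(P_6),\qquad \psi_2(P_3)=\psi_3(P_2),\qquad \psi_3(P_6)=\psi_4(P_1),$$

$$\psi_4(P_5)=\psi_5(P_4),\qquad \psi_5(P_1)=\psi_6(P_1).$$

In the following picture, each junction carries its labels in the two cells that meet there:

$$\boxed{V_1}\ \overset{6\quad6}{\longleftrightarrow}\ \boxed{V_2}\ \overset{3\quad2}{\longleftrightarrow}\ \boxed{V_3}\ \overset{6\quad1}{\longleftrightarrow}\ \boxed{V_4}\ \overset{5\quad4}{\longleftrightarrow}\ \boxed{V_5}\ \overset{1\quad1}{\longleftrightarrow}\ \boxed{V_6}$$

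Let $V^{(1)}$ be the resulting set, and identify $P_i$ with $\psi_i(P_i)$. None of these six points is a junction, so a), b), c) hold and we have a fractal triple $\mathcal F_6$. All six labels occur at junctions, so $V^{(0)}$ is exactly the boundary of the associated P.C.F. set in Kigami's sense.

**Theorem 3.1.** *The fractal triple $\mathcal F_6$ has no G-eigenform.*

*Proof.* Suppose $\Lambda_r(E)=E$. Since $S$ is the energy of the chain $V_1,\dots,V_6$, (2.3) and Lemma 2.1 give an equation for each $R_{ij}$. Two of them are

$$R_{23}=(\rho_2+\rho_3)R_{23},\qquad R_{45}=(\rho_4+\rho_5)R_{45}.$$

Hence $\rho_2+\rho_3=\rho_4+\rho_5=1$. The resistances across the blocks $V_2\cup V_3$ and $V_4\cup V_5$ are therefore the weighted averages

$$A=\rho_2R_{36}+\rho_3R_{26},\qquad B=\rho_4R_{15}+\rho_5R_{14}.$$

The way from $P_1$ to $P_4$ or $P_5$ crosses the first block. The way from $P_2$ or $P_3$ to $P_6$ crosses the second. Explicitly,

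$$\begin{aligned}
R_{14}&=\rho_1R_{16}+A+\rho_4R_{14}>A, &\qquad R_{15}&=\rho_1R_{16}+A+\rho_4R_{15}+\rho_5R_{45}>A,\\
R_{36}&=\rho_3R_{36}+B+\rho_6R_{16}>B, &\qquad R_{26}&=\rho_2R_{23}+\rho_3R_{26}+B+\rho_6R_{16}>B.
\end{aligned}$$

Averaging the first line gives $B>A$, and averaging the second gives $A>B$. This is a contradiction. ∎

This proves the result stated in the Introduction. We now treat the particular triple $\overline{\mathcal F}$ of [11]. Here $N=k=20$ and indices are read modulo $20$. Nonconsecutive cells are disjoint, and $V_i\cap V_{i+1}=\{Q_i\}$, where

$$Q_i=\psi_i(P_{i+1})=\psi_{i+1}(P_i)\quad(i\text{ odd}),\qquad Q_i=\psi_i(P_{i+9})=\psi_{i+1}(P_{i-8})\quad(i\text{ even}).$$

Thus the two junctions of each cell $V_i$ are $\psi_i(P_h)$ and $\psi_i(P_{h+10})$ for some $h$.

**Theorem 3.2** ([11], Theorem 3.2). *The fractal triple $\overline{\mathcal F}$ has no G-eigenform.*

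*Proof.* Suppose $\Lambda_r(E)=E$. For odd $i$, discarding from $S$ all cells except $V_i$ and $V_{i+1}$ can only increase the supremum (2.1). So (2.3) and Lemma 2.1 give $R_{i,i+1}\le(\rho_i+\rho_{i+1})R_{i,i+1}$, that is,

$$\rho_i+\rho_{i+1}\ge1\qquad(i\text{ odd}).$$

Let $\mu=R_{l,l+10}$ be the least of the numbers $R_{h,h+10}$. The cells other than $V_l$ and $V_{l+10}$ form two disjoint chains of nine cells, and each chain contains four pairs $V_i,V_{i+1}$ with $i$ odd. By Lemma 2.1, each chain has resistance at least $4\mu$ between its end in $V_l$ and its end in $V_{l+10}$. By (2.2), it carries a function with values $0$ and $1$ at these respective ends and with energy at most $1/(4\mu)$.

Extend these two functions by $0$ on $V_l$ and by $1$ on $V_{l+10}$. The resulting function $v$ has $v(P_l)=0$ and $v(P_{l+10})=1$, so (2.2) and (2.3) give

$$\frac1\mu\le S(v)\le\frac1{4\mu}+\frac1{4\mu},$$

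a contradiction. ∎
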